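\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ob}{\overline\Omega}

\title[The Neumann problem of special Lagrangian type equations]
{A short proof of the solvability of the Neumann problem for special
Lagrangian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Zhang solved the Neumann problem for
$\sum_i\arctan(\lambda_i(D^2u)/f)=\Theta$ on strictly convex domains, for all
critical and supercritical phases. We give a short proof of their theorems in
which no maximum principle argument for the gradient is needed. The problem is
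unchanged when $u$, $f$ and the boundary data are divided by the same constant.
This yields a bound for $D^2u$ that is linear in $\max|Du|$, and Green's
formula then bounds $Du$. One argument covers all these phases, and both the
Robin and the classical Neumann condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_i(D^2u)$, $1\le i\le n$, be the eigenvalues of the Hessian of
$u$, where $n\ge2$. The special Lagrangian type equation is
\begin{equation}\label{eq}
 \sum_{i=1}^n\arctan\frac{\lambda_i(D^2u)}{f(x)}=\Theta ,
\end{equation}
with $f$ a positive function and $\Theta$ a constant. For $f=1$ it is the
equation of Harvey-Lawson \cite{HL} for volume minimizing gradient graphs. The
phase $\Theta=\frac{(n-2)\pi}2$ is called critical, and larger phases are
called supercritical. In this range the level sets of the operator are convex,
as shown by Yuan \cite{Yuan}. A variable $f$ occurs in Qiu's work \cite{Qiu} on
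$\sigma_2(D^2u)=f^2$ in dimension three, which is the case $n=3$,
$\Theta=\frac\pi2$. Interior estimates and the Dirichlet problem for
\eqref{eq} are treated by Zhou \cite{Zhou}.

The model for Neumann problems of this kind is the theorem of
Lions-Trudinger-Urbas \cite{LTU} on the Monge-Amp\`ere equation. It was
extended to $k$-Hessian equations by Ma-Qiu \cite{MQ} and Qiu-Xia \cite{QX},
and to Hessian quotients by Chen-Zhang \cite{CZ}. Recently Lyu \cite{Lyu}
weakened the regularity assumptions in the $k$-Hessian case. For the special
Lagrangian equation, Chen-Ma-Wei \cite{CMW} treated supercritical phases and
Wang \cite{Wang} the critical phase. For general $f$, Qiu-Zhang \cite{QZ}
proved the two theorems below.

In both theorems $\Omega\subset\mathbb R^n$ is a bounded smooth strictly convex
domain with outward unit normal $\nu$. Strict convexity is understood as it is
used in \cite{QZ}: the principal curvatures of $\partial\Omega$ are positive.
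Boundary data are extended smoothly to $\Ob$.

\begin{theorem}\label{thm1}
Let $0<f\in C^\infty(\Ob)$, $\phi\in C^\infty(\Ob)$ and
$\frac{(n-2)\pi}2\le\Theta<\frac{n\pi}2$. Then \eqref{eq} has exactly one
solution $u\in C^\infty(\Ob)$ with
\[
 u_\nu=-u+\phi\quad\text{on }\partial\Omega .
\]
It satisfies $\|u\|_{C^{1,1}(\Ob)}\le C$, where $C$ depends only on $n$,
$\Omega$, $\Theta$, $\|f^{-1}\|_{L^\infty}$, $\|f\|_{C^{1,1}(\Ob)}$ and
$\|\phi\|_{C^3(\Ob)}$.
\end{theorem}

\begin{theorem}\label{thm2}
Under the same hypotheses, there is exactly one constant $\lambda$ for which
\eqref{eq} has a solution $u\in C^\infty(\Ob)$ with
\[
 u_\nu=\lambda+\phi\quad\text{on }\partial\Omega .
\]
This solution is unique up to an additive constant.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{LTU,QX,QZ}, we consider for
$0<\varepsilon\le1$ the problem
\begin{equation}\label{P}
 \left\{
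 \begin{aligned}
  \sum_{i=1}^n\arctan\frac{\lambda_i(D^2u)}{f}&=\Theta&&\text{in }\Omega,\\
  u_\nu+\varepsilon u&=\phi&&\text{on }\partial\Omega .
 \end{aligned}
 \right.
\end{equation}
The longest part of \cite{QZ} is the bound for the gradient. It consists of an
interior estimate, an estimate near the boundary, and a third estimate that is
uniform in $\varepsilon$. Each has its own auxiliary function, and the last two
treat the critical and supercritical phases separately.

We dispense with all three. Problem \eqref{P} is invariant under
$(u,f,\phi)\mapsto(u,f,\phi)/K$ for $K>0$, so we may assume $|Du|\le1$ when
estimating $D^2u$. The lower bound for $f$ is lost in this normalization, but
the second order estimate turns out to need only upper bounds for $f$, $|Df|/f$
and $|D^2f|/f$. Scaling back gives the first of the two inequalities
\[
 \max_{\Ob}|D^2u|\le C\bigl(1+\max_{\Ob}|Du|\bigr),\qquad
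 \int_\Omega|Du|^2\le C\max_{\Ob}|Du| .
\]
The second is Green's formula for the subharmonic function $u$. Together they
bound $Du$ and $D^2u$ independently of $\varepsilon$.

There are two smaller simplifications. We differentiate the matrix $D^2u/f$,
which avoids computing the $x$-derivatives of the operator, and we run the
continuity method on the fixed domain $\Omega$. Apart from standard facts on the
distance function, we quote only the classical theory of uniformly elliptic
equations, in the form stated in Section~\ref{sec:ex}.

\begin{remark}
The two auxiliary functions in Section~\ref{sec:2nd} are not new. The barrier
for the double normal derivative is that of Qiu-Zhang \cite[\S4.1]{QZ}, and the
global test function is a matrix form of that of Lions-Trudinger-Urbas
\cite{LTU}. We carry out both arguments in full, with constants that survive the
scaling. Estimating the Hessian before the gradient is familiar from complex
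Hessian equations. There a quadratic bound is combined with a Liouville theorem
\cite{HMW,DK}, or, in recent work of Huang-Zhang-Zhang \cite{HZZ}, a linear
bound is combined with interpolation. Homogeneity at the critical phase is used
for a Dirichlet problem by Li \cite{Li}.
\end{remark}

\noindent{\bf Notations.}
We assume $0\in\Omega$ and write $R=\operatorname{diam}\Omega$. Subscripts on
functions denote derivatives in constant directions, and repeated indices are
summed. The letter $C$ and the symbol $O(\cdot)$ refer to constants with the
dependence stated in Theorem~\ref{thm1}. They never depend on $\varepsilon$.

\section{Preliminaries}

\subsection{Differentiating the equation}
The lower bound for $\Theta$ enters through the following lemma, which is an
infinitesimal form of Yuan's convexity lemma \cite[Lemma 2.1]{Yuan}. The
eigenvalue inequalities in its proof are well known; see \cite{WY} and
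\cite[\S2]{QZ}.

\begin{lemma}\label{lem:curve}
Let $S(t)$ be a smooth curve of symmetric matrices whose eigenvalues
$s_1\ge\dots\ge s_n$ satisfy
$\sum_i\arctan s_i\equiv\Theta\ge\frac{(n-2)\pi}2$. Put $P=(I+S^2)^{-1}$. Then
\[
 \tr S\ge0,\qquad \tr(PS')=0,\qquad \tr(PS'')\ge0 .
\]
\end{lemma}

\begin{proof}
Write $s_i=\cot\beta_i$ with $0<\beta_i<\pi$, so that $\sum_i\beta_i\le\pi$.
For $i\ne j$ we have $\beta_i\le\pi-\beta_j$, that is, $s_i+s_j\ge0$. Hence
$\tr S\ge0$.

The smooth function $S\mapsto\tr\arctan S$ has gradient $P$, so $\tr(PS')=0$.
Differentiate this identity, using $P'=-P(SS'+S'S)P$. In an orthonormal basis
that diagonalizes $S$ at the given $t$, we get
\[
 \tr(PS'')=\sum_{i,j}\frac{(s_i+s_j)(S'_{ij})^2}{(1+s_i^2)(1+s_j^2)}
 \ge2\sum_is_iy_i^2,\qquad y_i=\frac{S'_{ii}}{1+s_i^2},
\]
and $\sum_iy_i=0$. If $s_n\ge0$ we are done. Otherwise
$\sum_{i<n}\beta_i\le\pi-\beta_n<\frac\pi2$. The tangent is increasing and
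superadditive on $[0,\frac\pi2)$, so $\sum_{i<n}1/s_i\le1/|s_n|$. By the
Cauchy-Schwarz inequality,
\[
 |s_n|y_n^2=|s_n|\Bigl(\sum_{i<n}y_i\Bigr)^2
 \le|s_n|\sum_{i<n}\frac1{s_i}\,\sum_{i<n}s_iy_i^2\le\sum_{i<n}s_iy_i^2 .
 \qedhere
\]
\end{proof}

For a smooth solution $u$ of \eqref{eq}, set
\[
 H=D^2u,\qquad g=f^2I+H^2,\qquad L=g^{ij}\partial_{ij},\qquad \T=\tr g^{-1},
\]
where $(g^{ij})=g^{-1}$. This $g$ is the metric on the gradient graph used in
\cite{Qiu}. Apply Lemma~\ref{lem:curve} to $S=H/f$ along a line with direction
$\xi$. Since $g^{-1}=f^{-2}P$ and
\[
 D^2u_\xi=fS'+f_\xi S,\qquad D^2u_{\xi\xi}=fS''+2f_\xi S'+f_{\xi\xi}S,
\]
we obtain
\begin{equation}\label{diff}
 \Delta u\ge0,\qquad Lu_\xi=\frac{f_\xi}f\,Lu,\qquad
 Lu_{\xi\xi}\ge\frac{f_{\xi\xi}}f\,Lu .
\end{equation}
Diagonalizing $H$ also shows, with $|\cdot|$ the Hilbert-Schmidt norm, that
\begin{equation}\label{alg}
 |g^{-1}H|\le\sqrt\T,\qquad |Lu|\le\sqrt{n\T},\qquad Hg^{-1}H=I-f^2g^{-1}.
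\end{equation}

\subsection{A defining function}
Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and
$\Omega_\mu=\{x\in\Omega:d(x)<\mu\}$. Fix a small $\mu\le\frac14$ and a function
$h\in C^\infty(\Ob)$ equal to $-d+d^2$ on $\overline{\Omega_\mu}$. There the
eigenvalues of $D^2h$ are $2$ and $(1-2d)\kappa_i/(1-\kappa_id)$, where the
$\kappa_i$ are the principal curvatures at the nearest boundary point
\cite[\S14.6]{GT}. So for some $\kappa=\kappa(\Omega)>0$,
\begin{equation}\label{h}
 h=0,\ \ Dh=\nu\ \ \text{on }\partial\Omega,\qquad
 |Dh|\ge\tfrac12,\ \ D^2h\ge\kappa I\ \ \text{on }\overline{\Omega_\mu}.
\end{equation}

\section{$C^0$ and energy estimates}

The first estimate below is the usual one, as in \cite{LTU,MQ,QZ}.

\begin{theorem}\label{thm:C0}
Every solution $u\in C^\infty(\Ob)$ of \eqref{P} satisfies
\[
 \max_{\Ob}|\varepsilon u|\le C,\qquad \int_\Omega|Du|^2\le C\max_{\Ob}|Du| .
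\]
\end{theorem}

\begin{proof}
By \eqref{diff}, $u$ has a maximum point on $\partial\Omega$. There
$u_\nu\ge0$, so $\varepsilon\max u\le\max\phi$.

Let $m=1+\tan\frac\Theta n\,\max f$. The inequality $D^2u\ge mI$ is incompatible
with \eqref{eq}, so $u-\frac m2|x|^2$ takes its minimum at some
$x_1\in\partial\Omega$. Then $u_\nu(x_1)\le mR$, which gives
$\varepsilon u(x_1)\ge-C$. Since $u\ge u(x_1)-\frac m2R^2$ and
$\varepsilon\le1$, the first estimate follows.

In particular $|u_\nu|\le C$ on $\partial\Omega$. The function $v=u-\min u$
satisfies $0\le v\le R\max|Du|$, and therefore
\[
 \int_\Omega|Du|^2=\int_{\partial\Omega}v\,u_\nu-\int_\Omega v\,\Delta u
 \le C\max_{\Ob}|Du| .\qedhere
\]
\end{proof}

\section{Second order estimates}\label{sec:2nd}

\begin{theorem}\label{thm:lin}
Every solution $u\in C^\infty(\Ob)$ of \eqref{P} satisfies
\[
 \max_{\Ob}|D^2u|\le C\bigl(1+\max_{\Ob}|Du|\bigr).
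\]
\end{theorem}

Divide $u$, $f$ and $\phi$ by $K=1+\max|Du|$. Until the end of
Subsection~\ref{ss:global}, the letters $u,f,\phi$ denote these quotients, and
$H,g,L,\T$ are formed from them. They still solve \eqref{P}. Since $K\ge1$,
Theorem~\ref{thm:C0} gives
\begin{equation}\label{norm}
 |\varepsilon u|+|Du|+f+\frac{|Df|}f+\frac{|D^2f|}f+\|\phi\|_{C^3(\Ob)}\le C .
\end{equation}
We have to prove $|H|\le C$. All constants in the proof will depend only on $n$,
$\Omega$ and the bound in \eqref{norm}.

Error terms will be measured by $\E=\T+\sqrt\T$. By \eqref{diff}, \eqref{alg}
and \eqref{norm}, for unit vectors $\xi$,
\begin{equation}\label{err1}
 |Lu|+|Lu_\xi|\le C\E,\qquad Lu_{\xi\xi}\ge-C\E .
\end{equation}
If the functions $a^0,\dots,a^n$ are bounded in $C^2(\Ob)$, it follows from
\eqref{err1} and \eqref{alg} that
\begin{equation}\label{err2}
 L(a^ku_k+a^0)=a^kLu_k+2a^k_i\,g^{ij}u_{jk}+u_kLa^k+La^0=O(\E).
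\end{equation}
We absorb such errors by the elementary inequality
\begin{equation}\label{young}
 C\E\le\tfrac14+(C+C^2)\T .
\end{equation}

The boundary condition says that
\[
 w=Dh\cdot Du+\varepsilon u-\phi
\]
vanishes on $\partial\Omega$. The gradient of $w$ is
\begin{equation}\label{Dw}
 Dw=H\,Dh+b,\qquad b=D^2h\,Du+\varepsilon Du-D\phi .
\end{equation}
By \eqref{norm}--\eqref{err2}, we have $|w|+|b|\le C$ and $|Lw|\le C\E$.

\subsection{The double normal derivative on the boundary}

\begin{lemma}\label{lem:nn}
On $\partial\Omega$ we have $|w_\nu|+|H\nu|\le C$.
\end{lemma}

\begin{proof}
By \eqref{Dw}, the last identity in \eqref{alg}, and \eqref{h},
\[
 2g^{ij}w_iw_j\ge\langle Hg^{-1}H\,Dh,Dh\rangle-2\langle g^{-1}b,b\rangle
 \ge\tfrac14-C\T\quad\text{in }\Omega_\mu .
\]
Let $Q=w^2\pm w+Bh$. If the constant $B$ is large, then by \eqref{young}
\[
 LQ=2g^{ij}w_iw_j+(2w\pm1)Lw+B\,Lh\ge\tfrac14-C\E+B\kappa\T>0
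 \quad\text{in }\Omega_\mu ,
\]
and $Q\le C-B\mu/2\le0$ on $\{d=\mu\}$. As $Q=0$ on $\partial\Omega$, the
maximum principle gives $Q\le0$ in $\Omega_\mu$. Hence
$0\le Q_\nu=B\pm w_\nu$ on $\partial\Omega$. Finally $Dw=w_\nu\nu$ on
$\partial\Omega$, so \eqref{Dw} becomes
\begin{equation}\label{Hnu}
 H\nu+b=w_\nu\nu ,
\end{equation}
which bounds $H\nu$.
\end{proof}

\subsection{The global estimate}\label{ss:global}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
For $x\in\Ob$ and $|\xi|=1$, let
\[
 W=H+b\otimes Dh+Dh\otimes b,\qquad
 V(x,\xi)=\langle W\xi,\xi\rangle+|Du|^2+B|x|^2 .
\]
Note that $W=H+O(1)$. For fixed $\xi$ we have
$\langle W\xi,\xi\rangle=u_{\xi\xi}+2h_\xi\,b\cdot\xi$, and \eqref{err2} applies
to the last term. By \eqref{alg} and \eqref{err1},
\[
 L|Du|^2=2\tr(Hg^{-1}H)+2u_kLu_k\ge2n-C\E .
\]
Thus $LV\ge2n-C\E+2B\T$, and by \eqref{young} we can fix $B$ so that $LV>0$.
The maximum of $V$ over all $(x,\xi)$ is then attained at some
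$x_0\in\partial\Omega$, with $\xi$ any unit eigenvector for the largest
eigenvalue $\Lambda$ of $W(x_0)$. It suffices to prove $\Lambda\le C$. Indeed,
this gives $V\le C$, so $H\le CI$ on $\Ob$, and then $|H|\le C$ because
$\tr H\ge0$.

By \eqref{Hnu}, at $x_0$ we have
\[
 W\nu=(w_\nu+b\cdot\nu)\,\nu .
\]
So $\nu$ is an eigenvector of $W(x_0)$, and its eigenvalue is bounded by
Lemma~\ref{lem:nn}. If this eigenvalue is $\Lambda$, we are done. Otherwise
$\xi$ is tangent to $\partial\Omega$, that is, $h_\xi(x_0)=0$. Using
Lemma~\ref{lem:nn} again, we find at $x_0$
\begin{equation}\label{Vnu}
 0\le V_\nu=u_{\xi\xi\nu}+2h_{\xi\nu}\,b\cdot\xi+2Du\cdot H\nu+2Bx_0\cdot\nu
 \le u_{\xi\xi\nu}+C .
\end{equation}
The function $w-w_\nu(x_0)h$ vanishes on $\partial\Omega$ and has zero gradient
at $x_0$. Hence $w_{\xi\xi}=w_\nu h_{\xi\xi}\le C$ at $x_0$. On the other hand,
$H\xi=\Lambda\xi+O(1)$, so the definition of $w$ and \eqref{Vnu} give
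\[
 w_{\xi\xi}=u_{\xi\xi\nu}+2\langle D^2h\,\xi,H\xi\rangle
 +\varepsilon u_{\xi\xi}+O(1)\ge(2h_{\xi\xi}+\varepsilon)\Lambda-C .
\]
Since $h_{\xi\xi}\ge\kappa$, we conclude that $\Lambda\le C$.
\end{proof}

\subsection{The gradient bound}
We return to the original $u$, $f$ and $\phi$.

\begin{theorem}\label{thm:C2}
Every solution $u\in C^\infty(\Ob)$ of \eqref{P} satisfies
\[
 |\varepsilon u|+|Du|+|D^2u|\le C\quad\text{on }\Ob .
\]
\end{theorem}

\begin{proof}
Let $M=\max|Du|=|Du(y)|$. By Theorems \ref{thm:C0} and \ref{thm:lin}, it is
enough to bound $M$. We may assume $M\ge1$, so that $|D^2u|\le CM$. With this
$C$, put $\theta=(1+2CR)^{-1}$. The set $y+\theta(\Omega-y)$ lies in $\Omega$ by
convexity, and on it $|Du|\ge M-CM\theta R\ge M/2$. By Theorem~\ref{thm:C0},
\[
 \tfrac14\theta^n|\Omega|\,M^2\le\int_\Omega|Du|^2\le CM .
\]
Hence $M\le C$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:ex}

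We use two classical facts. Let $F(x,A)$ be a smooth function of $x\in\Ob$ and
the symmetric matrix $A$, concave in $A$, with $D_AF$ positive definite. For
$\psi\in C^\infty(\Ob)$ and $0\le\varepsilon\le1$, consider
\begin{equation}\label{gen}
 F(x,D^2u)=0\ \text{ in }\Omega,\qquad
 u_\nu+\varepsilon u=\psi\ \text{ on }\partial\Omega .
\end{equation}
\begin{enumerate}
\item[(A)] \emph{The Evans-Krylov estimate up to the boundary}
(\cite[Theorem 1.1]{LiebT}; see also \cite{LionsT}). If a smooth solution of
\eqref{gen} satisfies $\|u\|_{C^2(\Ob)}+\|\psi\|_{C^3(\Ob)}\le N$, then
$\|u\|_{C^{2,\alpha}(\Ob)}\le N'$. Here $\alpha\in(0,1)$ and $N'$ depend only on
$n$, $\Omega$, $N$, and the $C^2$ norm and ellipticity constants of $F$ on
$\Ob\times\{|A|\le N+1\}$.
\item[(B)] \emph{Schauder theory} (\cite[\S6.7]{GT}). Let $0<\alpha<1$. Every
$C^{2,\alpha}(\Ob)$ solution of \eqref{gen} is in $C^\infty(\Ob)$, by the usual
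difference quotient argument. If $\varepsilon>0$, the linearized problem at such
a solution defines an isomorphism from $C^{2,\alpha}(\Ob)$ onto
$C^\alpha(\Ob)\times C^{1,\alpha}(\partial\Omega)$ \cite[Theorem 6.31]{GT}.
\end{enumerate}

To put \eqref{P} in this form, we use the standard device of writing a level
set as a graph in the direction of the identity matrix. For a symmetric matrix
$A$, let $G(A)$ be the unique real number with
\[
 \sum_i\arctan\bigl(\lambda_i(A)-G(A)\bigr)=\Theta .
\]
By the implicit function theorem, $G$ is smooth and $DG(A)=P/\tr P>0$, where
$P=(I+S^2)^{-1}$ and $S=A-G(A)I$. Lemma~\ref{lem:curve}, applied to
$S(t)=A+tE-G(A+tE)I$ with $E$ symmetric, gives $\frac{d^2}{dt^2}G(A+tE)\le0$.
So $G$ is concave, and \eqref{P} is \eqref{gen} with $F(x,A)=G(A/f(x))$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We solve \eqref{P} for each $\varepsilon\in(0,1]$. Let
$q=\frac12\tan\frac\Theta n\,|x|^2$, and for $0\le t\le1$ consider \eqref{P} with
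the data
\[
 f^t=1-t+tf,\qquad \phi^t=(1-t)(Dh\cdot Dq+\varepsilon q)+t\phi .
\]
At $t=0$ the function $q$ is a solution. The set of $t$ for which a smooth
solution exists is open by (B) and the implicit function theorem. It is closed
by Theorem~\ref{thm:C2}, (A), the Arzel\`a-Ascoli theorem and (B). Hence it
contains $1$, and \eqref{P} has a smooth solution $u^\varepsilon$. For
$\varepsilon=1$ this is the required solution, and Theorem~\ref{thm:C2} is the
required estimate.

The difference $z$ of any two smooth solutions of \eqref{eq} satisfies a linear
uniformly elliptic equation $a^{ij}z_{ij}=0$. So $z$ has a maximum point on
$\partial\Omega$, where $z_\nu\ge0$, and a minimum point on $\partial\Omega$,
where $z_\nu\le0$. If $z_\nu=-z$ on $\partial\Omega$, this gives
$\max z\le0\le\min z$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $v^\varepsilon=u^\varepsilon-u^\varepsilon(0)$ and
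$\lambda^\varepsilon=-\varepsilon u^\varepsilon(0)$. Then $v^\varepsilon$ solves
\eqref{eq}, and
\[
 v^\varepsilon_\nu+\varepsilon v^\varepsilon=\lambda^\varepsilon+\phi
 \quad\text{on }\partial\Omega .
\]
Theorem~\ref{thm:C2} gives
$|\lambda^\varepsilon|+\|v^\varepsilon\|_{C^2(\Ob)}\le C$, so by (A) the
$v^\varepsilon$ are bounded in $C^{2,\alpha}(\Ob)$. Along a sequence
$\varepsilon\to0$ we have $\lambda^\varepsilon\to\lambda$ and
$v^\varepsilon\to u$ in $C^2(\Ob)$, with $u\in C^{2,\alpha}(\Ob)$. The limit
solves \eqref{eq} with $u_\nu=\lambda+\phi$, and it is smooth by (B).

If $(\tilde u,\tilde\lambda)$ is another such pair, then $z=u-\tilde u$ has
$z_\nu=\lambda-\tilde\lambda$ on $\partial\Omega$. Evaluating at the boundary
maximum and minimum points of $z$ gives $\lambda=\tilde\lambda$. By the strong
maximum principle and Hopf's lemma, $z$ is constant.
\end{proof}

\end{document}
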